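\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
  \newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\def\bA{{\mathbf A}}
\def\bD{{\mathbf D}}
\def\bT{{\mathbf T}}
\def\bS{{\mathbb S}}
\def\ZZ{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}
\def\Hom{\operatorname{Hom}}
\def\rk{\operatorname{rk}}
\def\up{\mathord{\uparrow}}
\def\down{\mathord{\downarrow}}
\def\step{\rightsquigarrow}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title[Derived Category of Minuscule Plane Partitions]
{Derived Category of Minuscule Plane Partitions and Periodicity of the Serre Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}
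\keywords{Alexander duality, Serre functor, fractionally Calabi-Yau algebra, minuscule poset, plane partition, rowmotion}
\subjclass[2020]{Primary 16G20; Secondary 18G80, 06D05, 05E18}

\begin{abstract}
A {\it minuscule plane partition} is an order ideal of $P\times[c]$, where $P$ is a minuscule poset and $[c]$ is a chain. These ideals form a distributive lattice. The derived category of its incidence algebra carries an Alexander duality $\bA$, a standard duality $\bD$, a Serre functor $\bS$ and a translation $\bT$. If $h$ is the Coxeter number of $P$ and $n=c|P|$, we prove over any field that $(\bD\circ\bA)^{h+c}\cong\bT^{(h+c-1)n}$, or equivalently $\bS^{h+c}\cong\bT^n$. The period $h+c$ is the smallest possible. The case of a single point gives, by tensor products, Yanagawa's relation $(\bD\circ\bA)^3\cong\bT^{2n}$ for squarefree modules.

In particular, the lattice of plane partitions in an $a\times b\times c$ box satisfies $\bS^{a+b+c}\cong\bT^{abc}$. We also treat symmetric, cyclically symmetric and totally symmetric plane partitions. This proves fractional Calabi-Yau properties predicted by Chapoton, and the Chapoton-Y\i ld\i r\i m conjecture for all cominuscule posets.
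\end{abstract}
\maketitle

\section{Introduction}
The order ideals of a finite poset $Q$ form a distributive lattice $J(Q)$. If $Q$ is an antichain with $n$ elements, the modules over the incidence algebra of $J(Q)$ are the squarefree modules over $k[x_1,\ldots,x_n]$. Yanagawa \cite[Theorem~3.10]{Ya} proved that the Alexander duality $\bA$ and the standard duality $\bD$ on their derived category satisfy
$$(\bD\circ\bA)^3\cong\bT^{2n},$$
where $\bT$ is the translation functor. Since $\bT^n\circ\bA\circ\bD$ is the Serre functor $\bS$, this says that $\bS^3\cong\bT^n$. An algebra for which some positive power of $\bS$ is a translation is called {\it fractionally Calabi-Yau}.

Brun and Fl\o ystad \cite{BF} studied the iterates of $\bA\circ\bD$ when the lattice is a product of chains. The fractional Calabi-Yau property was proved for Tamari lattices by Rognerud \cite{Ro}, for Cambrian lattices by Kleinau \cite{Kl}, and for rational Dyck lattices by Pan \cite{Pa}. Some small distributive lattices are treated in \cite{CDIM}. The closest earlier result is Gottesman's theorem \cite{Go} that $\bS^{a+b+1}\cong\bT^{ab}$ for $J([a]\times[b])$. It is a case of the Chapoton-Y\i ld\i r\i m conjecture (see \cite{Yi,Go}) that $J(P)$ is fractionally Calabi-Yau for every cominuscule poset $P$. Shifted staircases were left open in \cite{Go}, and in \cite{Yi} even on the level of Grothendieck groups. Starting from product formulas, Chapoton \cite{Ch} also predicted the property for plane partitions in a box, and for cyclically and totally symmetric plane partitions.

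We prove these statements by one argument, which does not use the classification of minuscule posets. Let $P$ be a minuscule poset with Coxeter number $h$, let $c\geq1$, and let $G$ be a group of automorphisms of $P\times[c]$ commuting with its standard order-reversing involution. Let $n$ be the number of $G$-orbits. For the lattice of $G$-stable order ideals of $P\times[c]$, Theorem~\ref{main} gives
$$(\bD\circ\bA)^{h+c}\cong\bT^{(h+c-1)n},\qquad \bS^{h+c}\cong\bT^n,$$
and shows that no smaller positive power of $\bS$ is a translation. Gottesman's theorem is the case $P=[a]\times[b]$, $c=1$, $G=1$.

The proof uses the link between $\bS$ and rowmotion found in \cite{IM,MTY}. Rowmotion on $P\times[c]$ does not have period $h+c-1$ in general, but for a rectangle $P$ this period survives on the boundary, by a theorem of Pechenik \cite{Pe}. In Section~3 we prove a boundary statement for a multivalued version of rowmotion and every minuscule $P$. The tool is reflection functors, which Garver, Patrias and Thomas \cite{GPT} used to study piecewise-linear toggles on these posets. In Section~4 we deduce that $\bS^{h+c}$ preserves certain subcategories. Projection to these subcategories then carries the periodicity from one projective module to all of them.

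The last section lists the main special cases, together with the predictions of Chapoton that our result does not reach.

\section{Preliminaries}
Let $k$ be a field and $[c]=\{1<\cdots<c\}$. Let $Q$ be a finite poset with an order-reversing involution $q\mapsto q^*$, and let $G$ be a group of automorphisms of $Q$ commuting with it. We write $x\lessdot y$ if $y$ covers $x$. For $A\subset Q$, let $\up A$ and $\down A$ be the filter and the order ideal generated by $A$, and let $\max A$ be the set of maximal elements of $A$.

Let $L\cong J(Q/G)$ be the lattice of $G$-stable order ideals of $Q$, and set $n:=|Q/G|$. It has the order-reversing involution $I\mapsto I^*:=\{q\mid q^*\notin I\}$. For $Y\subset L$, set $Y^*:=\{I^*\mid I\in Y\}$.

The incidence algebra $\Lambda$ of $L$ has a basis $\{e_{I,J}\mid I\subset J\}$ with $e_{I,J}\,e_{J',K}=\delta_{J,J'}\,e_{I,K}$. Let $D^b(\Lambda)$ be the bounded derived category of finitely generated left $\Lambda$-modules. For a module $M$, set $M_K:=e_{K,K}M$. We denote the indecomposable projective, indecomposable injective and simple modules at $I\in L$ by $X_I$, $E_I$ and $S_I$. Then $(X_I)_K=k$ if $K\subset I$, and $(E_I)_K=k$ if $K\supset I$; their other components vanish. The space $\Hom(X_I,X_J)$ is spanned by an inclusion $\iota_{J,I}$ if $I\subset J$, and is zero otherwise.

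The anti-automorphism $e_{I,J}\mapsto e_{J^*,I^*}$ turns right modules into left modules. So we have contravariant involutions
$$\bA:=\Hom_k(-,k),\qquad \bD:=\mathbb{R}\!\Hom_\Lambda(-,\Lambda)[n]$$
of $D^b(\Lambda)$, and $\bD(X_I)\cong X_{I^*}[n]$. If $Q$ is an antichain with $q^*=q$ and $G=1$, these are the functors of \cite{Ya}; see Remark~3.3 there.

The Serre functor is $\bS=\Hom_k(\Lambda,k)\otimes^{\mathbb L}_\Lambda-$. It is an autoequivalence satisfying $\bS X_I\cong E_I$ and $\Hom(M,N)^*\cong\Hom(N,\bS M)$, see \cite{Ha}. We have
\begin{equation}\label{DA}
\bD\circ\bA\cong\bT^n\circ\bS^{-1},\qquad \bD\circ\bS\cong\bS^{-1}\circ\bD.
\end{equation}

For $Y\subset L$, let $\<Y\>$ be the thick subcategory generated by $\{X_I\mid I\in Y\}$. Since $\bD\<Y\>=\<Y^*\>$, it follows from \eqref{DA} that
\begin{equation}\label{dual}
\bS^m\<Y\>\subset\<Z\>\quad\Longrightarrow\quad\<Y^*\>\subset\bS^m\<Z^*\>.
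\end{equation}
For $q\in Q$, set
$$\cL_q:=\<\{I\in L\mid q\notin I\}\>,\qquad \cU_q:=\<\{I\in L\mid q\in I\}\>.$$
For a thick subcategory $\cC$, set $\cC^\perp:=\{M\mid\Hom(\cC,M)=0\}$ and ${}^\perp\cC:=\{M\mid\Hom(M,\cC)=0\}$.

\begin{lem}\label{perp}
We have $\cU_q^\perp=\cL_q$ and $\cL_q^\perp=\bS\,\cU_q$.
\end{lem}

\begin{proof}
Clearly $\Hom(\cU_q,\cL_q)=0$. In a bounded complex of sums of the $X_I$, the summands with $q\in I$ form a subcomplex. So every object $M$ lies in a triangle $M'\to M\to M''\to M'[1]$ with $M'\in\cU_q$ and $M''\in\cL_q$. Hence $\cU_q^\perp=\cL_q$ and ${}^\perp\cL_q=\cU_q$. By Serre duality, $\cL_q^\perp=\bS({}^\perp\cL_q)$.
\end{proof}

\begin{dfn}
For order ideals $I,J$ of $Q$, we write $I\step J$ if $J=Q\setminus\up A$ for some $A\subset\max I$.
\end{dfn}

The choice $A=\max I$ defines a permutation of $J(Q)$, the inverse of {\it rowmotion}.

\begin{lem}[cf. \cite{IM,MTY,Yi}]\label{Koszul}
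Let $I\in L$ and $B:=\max I$.
\begin{itemize}
\item[(a)] $\bS X_I\in\<\{J\in L\mid I\step J\}\>$.
\item[(b)] If $B$ is the set of minimal elements of $Q\setminus(I\setminus B)$, then $\bS S_I\cong S_{I\setminus B}[\,|B/G|\,]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A$ run over the $G$-stable subsets of $B$. Given an inclusion-reversing map $A\mapsto J_A\in L$, form the Koszul complex with $X_{J_A}$ in degree $-|A/G|$. Its differential is the alternating sum of the inclusions obtained by deleting one orbit from $A$. In each case below, the sets $A$ contributing to the component at $K\in L$ form a Boolean interval, possibly empty. That component is exact unless the interval has exactly one element.

(a) Take $J_A=Q\setminus\up A$. Then $A$ contributes at $K$ if and only if $A\subset B\setminus K$. The interval has one element exactly when $K\supset I$. So the complex resolves $E_I=\bS X_I$.

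(b) Take $J_A=I\setminus A$. Then $A$ contributes at $K$ if and only if $K\subset I$ and $A\subset B\setminus K$. So the complex resolves $S_I$. Applying $\bS$ replaces $X_{I\setminus A}$ by $E_{I\setminus A}$. Now $A$ contributes at $K$ if and only if $K\supset I\setminus B$ and $A\supset B\setminus K$. The interval has one element exactly when $K\supset I\setminus B$ and $K\cap B=\emptyset$. By the hypothesis this means $K=I\setminus B$, and the surviving term is $A=B$.
\end{proof}

Next we recall minuscule posets. Let $\Gamma$ be a connected simply-laced Dynkin diagram with vertex set $V$, simple roots $\alpha_i$, Weyl group $W$, longest element $w_\circ$ and Coxeter number $h$. We write $i\sim j$ for adjacent vertices. A vector $x$ in the real span of the roots is written as $\sum x_i\alpha_i$, and inequalities between vectors are coordinatewise. The simple reflection $s_i$ changes only the $i^{\rm th}$ coordinate, and $(s_ix)_i=\sum_{j\sim i}x_j-x_i$.

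To a minuscule weight $\omega$ is attached its {\it minuscule poset} $P$, together with a coloring $\gamma:P\to V$. We say that $p\in P$ is {\it free} for $\lambda\in J(P)$ if $\lambda$ contains all lower covers of $p$ and no upper cover of $p$. We use the following standard facts, see \cite{Pr,RS,Ok}.
\begin{itemize}
\item[(M1)] $P$ has a least and a greatest element, and is graded by $\rk:P\to[h-1]$, with $\rk=1$ at the bottom and $\rk=h-1$ at the top. The elements of one color form a chain. If $p\lessdot p'$, then $\gamma(p)\sim\gamma(p')$.
\item[(M2)] The map $\mu(\lambda):=\omega-\sum_{p\in\lambda}\alpha_{\gamma(p)}$ is a bijection $J(P)\to W\omega$. At most one element of color $i$ is free for $\lambda$. Let $s_i\lambda$ be obtained from $\lambda$ by adding or removing this element, and set $s_i\lambda=\lambda$ if there is none. Then $\mu(s_i\lambda)=s_i\mu(\lambda)$.
\item[(M3)] $P$ has an order-reversing involution $p\mapsto p^*$ with $\alpha_{\gamma(p^*)}=-w_\circ\alpha_{\gamma(p)}$. It satisfies $\mu(\lambda^*)=w_\circ\mu(\lambda)$.
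\end{itemize}

Let $V=V_0\sqcup V_1$ be the bipartition of $\Gamma$, labeled in either order, and read the index of $V_m$ modulo $2$. By (M1), the part containing $\gamma(p)$ depends only on the parity of $\rk p$. Set $\rho_m:=\prod_{i\in V_m}s_i$ and $w_m:=\rho_{m-1}\cdots\rho_1\rho_0$; in particular $w_0$ is the identity. We need two classical facts, see \cite[Ch.~V, \S6 and its exercises]{Bo}.
\begin{itemize}
\item[(C1)] $w_h=w_\circ$.
\item[(C2)] There are reals $z_i>0$ with $\sum_{j\sim i}z_j=2\cos(\pi/h)\,z_i$ for all $i\in V$.
\end{itemize}

In Sections~3 and~4, we take
$$Q:=P\times[c],\qquad (p,t)^*:=(p^*,c+1-t),\qquad \ell:=h+c.$$
Then $Q$ is graded by $\rk(p,t):=\rk p+t-1$. The ranks run from $1$ to $\ell-2$, and $\rk q+\rk q^*=\ell-1$.

\section{Rowmotion and Reflection Functors}
The group $G$ plays no role in this section. Our goal is the following.

\begin{prop}\label{boundary}
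Let $q\in P\times\{1,c\}$ and $r:=\rk q$. If $I_0\step I_1\step\cdots\step I_r$ are order ideals of $Q$ and $q\notin I_0$, then $q^*\in I_r$.
\end{prop}

We begin with a lemma on integer vectors.

\begin{lem}\label{flag}
Let $d^m_t\in\ZZ^V$, for $0\leq m\leq h-1$ and $t\in[c]$, satisfy the following conditions for every $m\leq h-2$.
\begin{itemize}
\item[(a)] $0\leq d^m_1\leq\cdots\leq d^m_c$.
\item[(b)] $(d^{m+1}_t)_i=(d^m_t)_i$ for $i\notin V_m$, and $(d^{m+1}_t)_i\leq\max_{u\leq t}(s_id^m_u)_i$ for $i\in V_m$.
\end{itemize}
Then $(d^{h-1}_c)_i\leq0$ for all $i\in V_h$.
\end{lem}

\begin{proof}
Let $\Gamma_m$ be the orientation of $\Gamma$ in which the vertices of $V_m$ are sinks. Let $M^0$ be the representation of $\Gamma_0$ with dimension vector $d^0_c$ and all maps zero. Define a representation $M^{m+1}$ of $\Gamma_{m+1}$ by applying to $M^m$ the reflection functors at all vertices of $V_m$. That is,
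$$M^{m+1}_i=\ker\Big(\bigoplus_{j\sim i}M^m_j\to M^m_i\Big)\quad(i\in V_m),\qquad M^{m+1}_j=M^m_j\quad(j\notin V_m),$$
and the new maps are the projections.

The reflection functor at a sink $i$ is additive. It sends an indecomposable representation of dimension vector $x$ either to zero or to an indecomposable one of dimension vector $s_ix$, by \cite{BGP}. An indecomposable summand of $M^0$ surviving in $M^h$ would therefore have dimension vector $w_hx=w_\circ x$, which is negative. Hence $M^h=0$. In particular $M^{h-1}_i=M^h_i=0$ for $i\in V_h$.

We claim that, for $m\leq h-2$, there are subrepresentations $N_1\subset\cdots\subset N_c$ of $M^m$ with dimension vectors $d^m_1,\ldots,d^m_c$. This is clear for $m=0$. Given such a flag in $M^m$, set
$$K_{t,i}:=\ker\Big(\bigoplus_{j\sim i}(N_t)_j\to(N_t)_i\Big)\subset M^{m+1}_i\qquad(i\in V_m).$$
These spaces increase with $t$, and $\dim K_{t,i}\geq(s_id^m_t)_i$. So (b) gives
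\begin{equation}\label{kernel}
\dim K_{t,i}\geq(d^{m+1}_t)_i.
\end{equation}
If $m+1\leq h-2$, then by (a) we can choose subspaces of the $K_{t,i}$ of dimension $(d^{m+1}_t)_i$, nested in $t$. Together with the spaces $(N_t)_j$ for $j\notin V_m$, they form the required flag in $M^{m+1}$. This proves the claim.

Finally, \eqref{kernel} for $m=h-2$ gives $(d^{h-1}_c)_i\leq\dim M^{h-1}_i=0$ for $i\in V_h$.
\end{proof}

To apply the lemma, we change the time coordinate, as in the passage from rowmotion to other toggle orders in \cite{SW}.

\begin{dfn}
A {\it history} is a function $f(x,\tau)\in\{0,1\}$, defined for $x\in Q$ and integers $\tau\equiv\rk x\pmod 2$, with the following properties.
\begin{itemize}
\item[(H1)] If $x\lessdot y$, then $f(x,\tau)\geq f(y,\tau\pm1)$.
\item[(H2)] If $f(x,\tau-1)=f(x,\tau+1)=0$, then $f(y,\tau)=0$ for some $y\lessdot x$.
\end{itemize}
\end{dfn}

Note that if $f$ is a history, then so is $(x,\tau)\mapsto f(x,-\tau)$.

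\begin{lem}\label{history}
Let $f$ be a history and $p\in P$. If $f((p,1),\sigma)=0$, then $f((p^*,c),\sigma+\ell-1)=1$.
\end{lem}

\begin{proof}
Label the bipartition so that $\gamma(p)\in V_0$. Then $\gamma(x)\in V_m$ if and only if $\rk x\equiv\sigma+m\pmod2$. For $x\in P$, let $\tau_m(x)$ be the element of $\{\sigma+m,\sigma+m+1\}$ congruent to $\rk x$ modulo $2$. Set
$$\lambda^m_t:=\{x\in P\mid f((x,t),\tau_m(x)+t-1)=1\}.$$
By (H1), $\lambda^m_1\supset\cdots\supset\lambda^m_c$ are order ideals of $P$. The ideals $\lambda^m_t$ and $\lambda^{m+1}_t$ have the same elements with colors outside $V_m$. Our hypothesis is $p\notin\lambda^0_1$. Since $\rk p^*=h-\rk p$, we have $\tau_{h-1}(p^*)=\sigma+h$. So we must show that $p^*\in\lambda^{h-1}_c$.

Write $\#_i\lambda$ for the number of elements of color $i$ in $\lambda$. We first prove, by induction on $t$, that
\begin{equation}\label{count}
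\#_i\lambda^{m+1}_t\geq\min_{u\leq t}\#_i(s_i\lambda^m_u)\qquad(i\in V_m).
\end{equation}
We may assume that $\#_i\lambda^{m+1}_t<\#_i(s_i\lambda^m_t)$. Take $x\in s_i\lambda^m_t\setminus\lambda^{m+1}_t$ of color $i$. The upper and lower covers of $x$ have colors outside $V_m$, and on these colors the ideals $s_i\lambda^m_t$, $\lambda^m_t$ and $\lambda^{m+1}_t$ agree. As $x$ lies in the first ideal and not in the third, it is free for all three. Since $x\in s_i\lambda^m_t$, it follows that $x\notin\lambda^m_t$.

Thus $f((x,t),\sigma+m+t\pm1)=0$. By (H2), some lower cover of $(x,t)$ has value $0$ at time $\sigma+m+t$. It is not of the form $(y,t)$, because $x$ is free. Hence $t>1$ and $x\notin\lambda^{m+1}_{t-1}$. Now both $\lambda^{m+1}_t$ and $\lambda^{m+1}_{t-1}$ contain every element below $x$, and neither contains $x$. By (M1) they have the same elements of color $i$. So \eqref{count} follows from the induction hypothesis.

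Let $\nu:=P\setminus\up p$, so that $\lambda^0_1\subset\nu$. For a large real number $R$, define $\xi\in\ZZ^V$ by $\xi_i=0$ on $V_0$ and $\xi_i=\lceil Rz_i\rceil$ on $V_1$. Set
$$d^m_t:=\mu(\lambda^m_t)-w_m\mu(\nu)+w_m\xi.$$
These vectors are integral and increase with $t$. By (M2) and \eqref{count}, they satisfy condition (b) of Lemma~\ref{flag}. Also $d^0_1\geq0$, since $\lambda^0_1\subset\nu$.

To check (a) for $m\geq1$, let $z'$ be the vector equal to $0$ on $V_0$ and to $z$ on $V_1$, and put $\theta=\pi/h$. Induction on $m$ and (C2) give
$$\sin\theta\cdot(w_mz')_i=\begin{cases}
z_i\sin m\theta&\text{if $i\in V_m$,}\\
z_i\sin(m+1)\theta&\text{if $i\in V_{m+1}$.}
\end{cases}$$
These numbers are positive for $1\leq m\leq h-2$. The difference $d^m_1-Rw_mz'$ is bounded independently of $R$. Hence (a) holds when $R$ is large.

Let $j:=\gamma(p^*)\in V_h$. The element $\rho_{h-1}$ does not change the $j^{\rm th}$ coordinate, so (C1) gives $(w_{h-1}x)_j=(w_\circ x)_j$ for every vector $x$. By (M3), we have $(w_\circ\xi)_j=-\xi_{\gamma(p)}=0$ and $w_\circ\mu(\nu)=\mu(\down p^*)$. Therefore Lemma~\ref{flag} yields
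$$0\geq(d^{h-1}_c)_j=\#_j(\down p^*)-\#_j\lambda^{h-1}_c.$$
The elements of color $j$ form a chain, so $p^*\in\lambda^{h-1}_c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{boundary}]
Using rowmotion and its inverse, extend the sequence so that $I_m\step I_{m+1}$ for all $m\in\ZZ$. Set $f(x,2m+\rk x):=1$ if $x\in I_m$, and $0$ otherwise.

Write $I_{m+1}=Q\setminus\up A$ with $A\subset\max I_m$. Suppose $x\lessdot y$ and $y\in I_m$. Then $x\in I_m$. Also $x\in I_{m+1}$, since otherwise $y$ would lie strictly above a maximal element of $I_m$. This is (H1). If $x\notin I_{m+1}$ and all lower covers of $x$ lie in $I_{m+1}$, then $x\in A\subset I_m$. This is (H2). So $f$ is a history.

Since $2r+\rk q^*=r+\ell-1$, we have to show that $f(q,r)$ and $f(q^*,r+\ell-1)$ are not both zero. If $q\in P\times\{1\}$, this is Lemma~\ref{history}. If $q\in P\times\{c\}$, then $q^*\in P\times\{1\}$, and we apply Lemma~\ref{history} to the history $f(x,-\tau)$, the element $q^*$ and $\sigma=-(r+\ell-1)$.
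\end{proof}

\section{Functors on the Derived Category of Minuscule Plane Partitions}
We return to the lattice $L$ of $G$-stable order ideals of $Q=P\times[c]$. We first find two families of subcategories preserved by $\bS^\ell$.

\begin{prop}\label{faces}
For $q\in P\times\{1,c\}$, we have $\bS^{\rk q}\cL_q=\cU_{q^*}$ and $\bS^\ell\,\cU_q=\cU_q$.
\end{prop}

\begin{proof}
Let $r=\rk q$. By repeated use of Lemma~\ref{Koszul}(a), $\bS^rX_I$ lies in the thick subcategory generated by the $X_{I_r}$ with $I=I_0\step\cdots\step I_r$ in $L$. So Proposition~\ref{boundary} gives $\bS^r\cL_q\subset\cU_{q^*}$. The involution of $L$ exchanges $\{I\mid q\notin I\}$ and $\{I\mid q^*\in I\}$. Hence \eqref{dual} gives the reverse inclusion.

Taking right orthogonals and using Lemma~\ref{perp}, we get $\bS^{r+1}\cU_q=\cL_{q^*}$. The first assertion, applied to $q^*$, reads $\bS^{\ell-1-r}\cL_{q^*}=\cU_q$. Together they give $\bS^\ell\,\cU_q=\cU_q$.
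\end{proof}

For $I\in L$ and $t\in[c]$, let $I(t):=\{p\in P\mid(p,t)\in I\}$ be the $t^{\rm th}$ layer of $I$. Set $I(0):=P$ and $I(c+1):=\emptyset$. For $0\leq t\leq c$, define
$$Y_t:=\{I\in L\mid I(t)=I(t+1)\}.$$
For $t\geq1$, we have $I\in Y_t$ if and only if $I$ has no maximal element in $P\times\{t\}$. The next result is a derived form of the rotation of binary content in \cite{DPS}.

\begin{prop}\label{layers}
We have $\bS\<Y_t\>=\<Y_{t-1}\>$ for $t\in[c]$, and $\bS^\ell\<Y_t\>=\<Y_t\>$ for $0\leq t\leq c$.
\end{prop}

\begin{proof}
Let $t\in[c]$, $I\in Y_t$ and $J=Q\setminus\up A$ with $A\subset\max I$. Since $A$ misses $P\times\{t\}$, we have $J(t-1)=J(t)$. So $\bS\<Y_t\>\subset\<Y_{t-1}\>$ by Lemma~\ref{Koszul}(a). As $Y_t^*=Y_{c-t}$, \eqref{dual} gives $\<Y_{c-t}\>\subset\bS\<Y_{c-t+1}\>$ for all $t\in[c]$. These are the reverse inclusions.

If $p$ is the greatest element of $P$, then $\<Y_0\>=\cU_{(p,1)}$. So $\bS^\ell$ preserves $\<Y_0\>$ by Proposition~\ref{faces}. Hence it preserves $\<Y_t\>=\bS^{-t}\<Y_0\>$.
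\end{proof}

The following lemma lets us pass from subcategories to objects.

\begin{lem}\label{closure}
Let $\Phi$ be an autoequivalence of $D^b(\Lambda)$ with $\Phi\<Y\>=\<Y\>$. Let $J\in L$, and suppose that $I$ is the least member of $Y$ containing $J$. If $\Phi X_J\cong X_J$, then $\Phi X_I\cong X_I$.
\end{lem}

\begin{proof}
For $K\in Y$, we have $I\subset K$ if and only if $J\subset K$. So $\iota_{I,J}$ induces an isomorphism $\Hom(X_I,M)\to\Hom(X_J,M)$ when $M$ is a translate of such an $X_K$, and therefore for all $M\in\<Y\>$. We obtain isomorphisms
\begin{eqnarray*}
\Hom(\Phi X_I,M)&\cong&\Hom(X_I,\Phi^{-1}M)\ \cong\ \Hom(X_J,\Phi^{-1}M)\\
&\cong&\Hom(X_J,M)\ \cong\ \Hom(X_I,M),
\end{eqnarray*}
natural in $M\in\<Y\>$. Both $\Phi X_I$ and $X_I$ lie in $\<Y\>$, so Yoneda's lemma applies.
\end{proof}

\begin{thm}\label{main}
Let $P$ be a minuscule poset with Coxeter number $h$, and let $c\geq1$. Let $G$ be a group of automorphisms of $P\times[c]$ commuting with $*$, and let $n$ be the number of its orbits. Let $\Lambda$ be the incidence algebra, over any field, of the lattice of $G$-stable order ideals of $P\times[c]$. Then there are natural equivalences
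$$\bS^{h+c}\cong\bT^n\qquad\text{and}\qquad(\bD\circ\bA)^{h+c}\cong\bT^{(h+c-1)n}$$
on $D^b(\Lambda)$. Moreover, $\bS^m\cong\bT^d$ holds if and only if $(m,d)$ is an integer multiple of $(h+c,n)$.
\end{thm}

\begin{proof}
Set $\Phi:=\bT^{-n}\circ\bS^\ell$. We first compute the orbit of $X_\emptyset$. For $0\leq r\leq\ell-2$, let $S_r$ be the simple module at the ideal $\{q\mid\rk q\leq r\}$, and let $n_r$ be the number of $G$-orbits of rank $r$. Then $S_0=X_\emptyset$, and
\begin{equation}\label{orbit}
\bS X_\emptyset\cong X_Q,\qquad\bS X_Q\cong S_{\ell-2},\qquad\bS S_r\cong S_{r-1}[n_r]\quad(r\geq1).
\end{equation}
The first two isomorphisms say that $E_\emptyset=X_Q$ and $E_Q=S_Q$. The last is Lemma~\ref{Koszul}(b). Since $\sum_r n_r=n$, we get $\Phi X_\emptyset\cong X_\emptyset$.

Next we show that $\Phi X_I\cong X_I$ for all $I\in L$, by induction on $|I|$. Let $I\neq\emptyset$, and choose $(p,t)\in\max I$ with $t$ as small as possible. Remove the $G$-orbit of $(p,t)$ from $I$, and call the result $J$. Then $J\in L$, and $\Phi X_J\cong X_J$ by induction.

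If $t=1$, then $I$ is the least member of $L$ containing both $J$ and $(p,1)$. So Lemma~\ref{closure} applies, by Proposition~\ref{faces}. If $t>1$, then $I\in Y_{t-1}$ by the choice of $t$. Any $K\in Y_{t-1}$ containing $J$ contains $(p,t-1)$, hence $(p,t)$, hence $I$. So Lemma~\ref{closure} applies again, by Proposition~\ref{layers}. In both cases $\Phi X_I\cong X_I$.

These isomorphisms can be made natural, as in \cite[Theorem~3.1]{Ro}. Choose isomorphisms $\phi_I:\Phi X_I\to X_I$. Since $\Hom(\Phi X_\emptyset,X_I)$ is one-dimensional, we can rescale them so that $\phi_I\circ\Phi(\iota_{I,\emptyset})=\iota_{I,\emptyset}\circ\phi_\emptyset$. For $I\subset J$, the maps $\phi_J\circ\Phi(\iota_{J,I})$ and $\iota_{J,I}\circ\phi_I$ lie in a one-dimensional space. They have the same nonzero composite with $\Phi(\iota_{I,\emptyset})$, so they are equal.

Now $\Phi$ is the derived tensor product with a complex of bimodules $C$. Since $\Phi\Lambda\cong\Lambda$, the cohomology of $C$ is concentrated in degree $0$. The natural isomorphism $(\phi_I)$ identifies $H^0(C)$ with $\Lambda$ as a bimodule. So $C$ is quasi-isomorphic to the bimodule $\Lambda$, and $\bS^\ell\cong\bT^n$. The formula for $\bD\circ\bA$ follows from \eqref{DA}.

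Finally, the $\ell$ modules $X_Q,S_0,\ldots,S_{\ell-2}$ are pairwise non-isomorphic. By \eqref{orbit}, $\bS^mX_\emptyset$ is a translate of $X_\emptyset$ only if $\ell$ divides $m$. This proves the last assertion.
\end{proof}

\begin{exmp}
Let $P=[2]\times[2]$, $c=2$ and $G=1$. Then $L$ consists of the $20$ plane partitions in a $2\times2\times2$ box. We have $\ell=6$ and $(n_1,\ldots,n_4)=(1,3,3,1)$. The functor $\bS$ acts by
$$X_\emptyset\mapsto X_Q\mapsto S_4\mapsto S_3[1]\mapsto S_2[4]\mapsto S_1[7]\mapsto X_\emptyset[8],$$
and $\bS^6\cong\bT^8$ on the whole derived category.
\end{exmp}

\section{Relation to Chapoton's Conjectures}
The minuscule posets of type $A$ are the rectangles $[a]\times[b]$, with $h=a+b$. Here $*$ is the rotation by $180$ degrees, so it commutes with all permutations of equal factors of $[a]\times[b]\times[c]$. Taking for $G$ the trivial group, a transposition, the cyclic group of order $3$, and the symmetric group on three letters, Theorem~\ref{main} gives the following.

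\begin{cor}\label{PP}
Order each of the following sets of plane partitions by inclusion. Its incidence algebra satisfies $\bS^\ell\cong\bT^n$, and $\ell$ is minimal.
$$\begin{array}{l|c|c|c}
\text{plane partitions}&\text{box}&\ell&n\\ \hline
\text{all}&a\times b\times c&a+b+c&abc\\
\text{symmetric}&a\times a\times c&2a+c&ca(a+1)/2\\
\text{cyclically symmetric}&a\times a\times a&3a&a(a^2+2)/3\\
\text{totally symmetric}&a\times a\times a&3a&a(a+1)(a+2)/6
\end{array}$$
\end{cor}

Every cominuscule poset is isomorphic to a minuscule poset of a simply-laced diagram with the same Coxeter number. Types $B_m$ and $C_m$ correspond to $A_{2m-1}$ and $D_{m+1}$. So the case $c=1$ settles the Chapoton-Y\i ld\i r\i m conjecture.

\begin{cor}
For every cominuscule poset $P$, the incidence algebra of $J(P)$ satisfies $\bS^{h+1}\cong\bT^{|P|}$. In particular, $\bS^{2a+1}\cong\bT^{a(a+1)/2}$ for the shifted staircase with $a$ rows.
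\end{cor}

The result passes to products of lattices.

\begin{cor}\label{product}
Let $L_1,\ldots,L_s$ be lattices as in Theorem~\ref{main}, with invariants $(\ell_j,n_j)$. If $\ell$ is a common multiple of the $\ell_j$, then the incidence algebra of $L_1\times\cdots\times L_s$ satisfies $\bS^\ell\cong\bT^d$, where $d=\sum_jn_j\ell/\ell_j$.
\end{cor}

\begin{proof}
This algebra is the tensor product over $k$ of the incidence algebras $\Lambda_j$ of the $L_j$. Its dual bimodule is the tensor product of the bimodules $\Hom_k(\Lambda_j,k)$. Now take the tensor product of the bimodule quasi-isomorphisms obtained in the proof of Theorem~\ref{main}.
\end{proof}

If $P$ is a point and $c=1$, then $L$ has two elements and $(\ell,n)=(3,1)$. The product of $n$ copies of it is the Boolean lattice. So Corollary~\ref{product} and \eqref{DA} recover Yanagawa's relation $(\bD\circ\bA)^3\cong\bT^{2n}$.

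\begin{rem}
Theorem~\ref{main} does not cover all of Chapoton's predictions. It does not apply to the order ideals of a general root poset, nor to the symmetry classes of plane partitions that involve complementation. It shows that the Coxeter transformation $-[\bS]$ on the Grothendieck group satisfies $(-[\bS])^\ell=(-1)^{\ell+n}$. However, we have not computed its characteristic polynomial, and we have not constructed the equivalences with Fukaya-Seidel categories proposed in \cite{Ch}.
\end{rem}

\end{document}
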